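\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\ddbar{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{About the $\Omega$-balancing flow: a maximum principle approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a smooth volume form on a polarized manifold. Cao and Keller
proved that the $\Omega$-balancing flows of projective embeddings converge to a
parabolic Monge-Amp\`ere flow, the $\Omega$-K\"ahler flow. We give a short
proof, which yields convergence of all space and time derivatives at the rate
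$1/k$ (see Theorem 1). It rests on an exact rewriting of the balancing flow as
a scalar equation with a maximum principle. The only input from quantization is
the $C^0$ expansion of the Bergman function. We include a proof of the
existence and convergence of the $\Omega$-K\"ahler flow (see Theorem 2), and
show that the approximation is uniform for all times (see Theorem 3).
\end{abstract}

\section{The $\Omega$-balancing flow}\label{intro}

This section fixes the notation, describes the two flows and states the
results. It ends with a comparison with earlier work.

Let $M$ be a connected projective manifold of dimension $n$ and $L$ an ample
line bundle. Let $h$ be a hermitian metric on $L$ whose curvature
$\omega\in2\pi c_1(L)$ is K\"ahler, and write
$\omega_\varphi=\omega+\ddbar\varphi$. Fix a smooth volume form $\Omega$ with
$\int_M\Omega=\int_M\omega^n=:V$. The integer $k$ is always large, and
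$N=\dim H^0(L^k)=O(k^n)$. Constants never depend on $k$.

A basis $s=(s_1,\dots,s_N)$ of $H^0(L^k)$, seen as a column, defines an
embedding $\iota:M\to\mathbb{CP}^{N-1}$. In a local holomorphic frame $e$ of
$L$ we have $s=f\,e^k$, with $f$ a holomorphic map to
$\mathbb{C}^N\setminus\{0\}$. Set
$$\mu=\frac{ff^*}{|f|^2},\qquad
\mu_\Omega=\frac NV\int_M\mu\,\Omega,\qquad
\mu^0_\Omega=\mu_\Omega-\Id .$$
Following Donaldson \cite{D2}, the basis is called \emph{$\Omega$-balanced} if
the moment map $\mu_\Omega^0$ vanishes. The \emph{rescaled $\Omega$-balancing
flow} of Cao and Keller \cite{CK} is
\begin{equation}\label{bal}
\frac{ds}{dt}=As,\qquad A=-\frac k2\,\mu^0_\Omega(s).
\end{equation}
The matrix $\mu_\Omega$ is nonnegative with trace $N$, so $\|A\|\le kN$ in
operator norm. Hence $s(t)$ exists and is a basis for all $t\ge0$. The metrics
to be studied are
$$\omega_k(t)=\frac1k\,\iota(t)^*\omega_{FS}=\omega+\ddbar u_k(t),\qquad
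u_k(t)=\frac1k\log\sum_i|s_i(t)|^2_{h^k}.$$
We start the flow at a Bergman approximation of $\omega$. That is, we fix a
smooth volume form $\nu$ and take $s(0)$ orthonormal for
$\frac NV\int_Mh^k(\cdot,\cdot)\,\nu$. The starting point used in
\cite[Section 4.1]{CK} corresponds to $\nu=\Omega$, and the usual Bergman
metrics to $\nu=\omega^n$.

\begin{remark}
The constants in (\ref{bal}) give $\dot u_k=-\tr(\mu_\Omega^0\mu)$, the
balancing potential of \cite[Section 2]{CK}. The factor $N/V$, of order $k^n$,
is not displayed in the definition of $\mu_\Omega$ there, but it is implicit in
the computation of the limit of this potential. Using an asymptotically
equivalent factor only multiplies the time by a constant tending to $1$.
\end{remark}

The \emph{$\Omega$-K\"ahler flow} is the equation
\begin{equation}\label{MA}
\frac{\partial\phi_t}{\partial t}=1-\frac{\Omega}{\omega_t^n},\qquad
\omega_t=\omega+\ddbar\phi_t>0,\qquad \phi_0=0 .
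\end{equation}
The following statement contains the main theorem of \cite{CK}.

\begin{theorem}\label{main}
For all $T>0$ and $r\in\mathbb N$ there is a constant $C$ such that
$$\|u_k-\phi\|_{C^r(M\times[0,T])}\le \frac Ck ,$$
where the norm involves both space and time derivatives. In particular
$\omega_k(t)\to\omega_t$ in $C^\infty$ for each $t\ge0$, and the convergence is
$C^1$, indeed $C^\infty$, in $t$.
\end{theorem}

This presupposes that (\ref{MA}) can be solved for all times, which is part of
the second theorem of \cite{CK} (see also \cite{FLM}). We prove that theorem as
well, so that no result of \cite{CK} is used.

\begin{theorem}\label{flow}
Let $(M,\omega)$ be any compact connected K\"ahler manifold and $\Omega$ a
smooth volume form with $\int_M\Omega=\int_M\omega^n$. Then (\ref{MA}) has a
unique smooth solution on $M\times[0,\infty)$. It is bounded with all its
derivatives, and the metrics $\omega_t$ are uniformly equivalent to $\omega$.
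As $t\to\infty$, $\dot\phi$ and all its derivatives decay exponentially, and
$\phi_t$ converges smoothly to a solution of $\omega_{\phi_\infty}^n=\Omega$.
\end{theorem}

The proof of convergence in \cite{CK} follows Fine's work on the Calabi flow
\cite{Fi} and takes place in the symmetric space $GL(N)/U(N)$. It uses the
Liu-Ma asymptotics of the operators $Q_k$, the notion of $R$-bounded geometry,
and estimates for $\mu_\Omega$ and its differential along geodesics. The time
derivative requires a second set of estimates. None of this is needed here. In
Section \ref{scalar} we show that (\ref{bal}) is induced \emph{exactly} by the
equation obtained from (\ref{MA}) on replacing $\omega_t^n/\Omega$ with the
Bergman function, and that this equation obeys the maximum principle. Section
\ref{kahler} proves Theorem \ref{flow}. In Section \ref{proof} the maximum
principle determines $u_k$ in $C^0$ up to any power of $1/k$. The derivatives
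of $u_k$ grow at most polynomially in $k$, so Theorem \ref{main} follows by
interpolation. Section \ref{compl} contains two complements.

Several ideas are borrowed. Berman \cite{Be} used the monotonicity
(\ref{mono}) below to prove that Donaldson's iteration approximates the
K\"ahler-Ricci flow in $C^0$. Takahashi \cite{Ta} improved this to $C^\infty$
by means of higher order approximations, and Hisamoto \cite{Hi} deduced from
Berman's theorem a $C^0$ result for a different flow of hermitian forms. The
papers \cite{Be,Ta} are the closest in method to this one. Correcting a
solution order by order in $1/k$ is Donaldson's technique \cite{D1}, applied to
flows in \cite{Fi,CK}. Absorbing a polynomial loss by a very accurate
approximate solution is a classical device in numerical analysis \cite{St}.
Section \ref{kahler} follows the standard scheme of Yau and Cao \cite{Yau,Cao}.
Our contribution is the scalar equation of Proposition \ref{lift}, together
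with the elementary Proposition \ref{smooth}, which replaces the geometry of
$GL(N)/U(N)$.

\section{The scalar form of the rescaled $\Omega$-balancing flow}\label{scalar}

In this section we identify the equation behind (\ref{bal}). Any smooth real
function $\varphi$ on $M$, with no condition on $\omega_\varphi$, defines an
inner product
$$Hilb(\varphi)=\frac NV\int_Mh^k(\cdot,\cdot)\,e^{-k\varphi}\,\Omega$$
on $H^0(L^k)$. Given an orthonormal basis $(\sigma_i)$, define the Bergman
potential and the normalized Bergman function by
$$P_k(\varphi)=\frac1k\log\sum_i|\sigma_i|^2_{h^k},\qquad
\rho_k(\varphi)=e^{k(P_k(\varphi)-\varphi)} .$$
The sum $\sum_i|\sigma_i(x)|^2_{h^k}$ is the maximum of
$|\sigma(x)|^2_{h^k}/\|\sigma\|^2_{Hilb(\varphi)}$ over $\sigma\ne0$.
Therefore, for every constant $c$,
\begin{equation}\label{mono}
\varphi\le\psi+c\quad\Longrightarrow\quad P_k(\varphi)\le P_k(\psi)+c .
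\end{equation}

We need the classical expansion of Catlin and Zelditch \cite{Ca,Ze}, in the
uniform version of \cite{DLM} and \cite[Theorem 4.1.1]{MM}.

\begin{known}[Expansion of the Bergman function]\label{TYZ}
Suppose that $\omega_\varphi>0$. There are functions $b_j(\varphi)$, with
$b_0(\varphi)=\omega_\varphi^n/\Omega$, such that for every $m$
$$\sup_M\Big|\rho_k(\varphi)-\sum_{j=0}^mk^{-j}b_j(\varphi)\Big|
\le C_mk^{-m-1}.$$
The value $b_j(\varphi)(x)$ is a smooth function of $x$ and of a finite jet of
$\omega_\varphi$ at $x$. The constant $C_m$ is uniform when $\varphi$ stays in
a bounded subset of $C^\infty(M)$ and $\omega_\varphi\ge c\,\omega$ for a fixed
$c>0$.
\end{known}

To obtain this form from \cite{MM}, twist $L^k$ by the trivial bundle with the
metric $\Omega/\omega_\varphi^n$ and divide by $N/V$, which is a polynomial in
$k$.

For a function $\psi$ of $(x,t)$, set
$$\E_k(\psi)=\frac{\partial\psi}{\partial t}-1+\frac1{\rho_k(\psi)} .$$
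By Theorem \ref{TYZ}, the formal limit of the equation $\E_k=0$ is (\ref{MA}).
Since $Hilb(\varphi)$ is linear in $e^{-k\varphi}$, the balancing flow can be
lifted to a solution of $\E_k=0$.

\begin{proposition}\label{lift}
There is a smooth function $\theta_k$ on $M\times[0,\infty)$ such that
$$u_k=P_k(\theta_k),\qquad \E_k(\theta_k)=0,\qquad
\theta_k(0)=\frac1k\log\frac\Omega\nu .$$
Moreover $s(t)$ is orthonormal for $Hilb(\theta_k(t))$.
\end{proposition}

\begin{proof}
Define $\theta_k$ by
$$e^{-k\theta_k(t)}=e^{-kt}\frac\nu\Omega
+k\int_0^te^{-k(t-t')}e^{-ku_k(t')}\,dt',$$
so that
\begin{equation}\label{weight}
\partial_t\,e^{-k\theta_k}=k\big(e^{-ku_k}-e^{-k\theta_k}\big).
\end{equation}
Let $G(t)$ be the Gram matrix of $s(t)$ for $Hilb(\theta_k(t))$. Since
$h^k(s_i,s_j)e^{-ku_k}=\mu_{ij}$ and $k\mu_\Omega=k\,\Id-2A$, equations
(\ref{bal}) and (\ref{weight}) give
$$\dot G=AG+GA+k(\mu_\Omega-G)=A(G-\Id)+(G-\Id)A-k(G-\Id).$$
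As $G(0)=\Id$, we get $G\equiv\Id$, hence $u_k=P_k(\theta_k)$. Now
(\ref{weight}) reads
$\dot\theta_k=1-e^{k(\theta_k-u_k)}=1-1/\rho_k(\theta_k)$.
\end{proof}

\begin{lemma}[Maximum principle]\label{max}
Let $\varphi,\psi$ be smooth functions on $M\times[0,T]$ such that
$\E_k(\varphi)\le\E_k(\psi)+\delta$ for a constant $\delta$. Then
$$\varphi-\psi\le\max_M\big(\varphi(0)-\psi(0)\big)+\delta t .$$
\end{lemma}

\begin{proof}
Let $\delta'>\delta$, and suppose that $\varphi-\psi-\delta't$ attains its
maximum at $(x_0,t_0)$ with $t_0>0$. At this point
$\dot\varphi-\dot\psi\ge\delta'$. Applying (\ref{mono}) at time $t_0$ with
$c=(\varphi-\psi)(x_0,t_0)$, we also find $\rho_k(\varphi)\le\rho_k(\psi)$ at
this point. Thus $\E_k(\varphi)-\E_k(\psi)\ge\delta'$ there, a contradiction.
So the maximum is attained at $t=0$, and we let $\delta'\to\delta$.
\end{proof}

\section{The $\Omega$-K\"ahler flow and the proof of Theorem \ref{flow}}
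\label{kahler}

Besides short time existence and uniqueness for parabolic equations and the
Schauder theory, we use three standard facts. We write
$\Delta_{\omega'}=\tr_{\omega'}\ddbar$.
\begin{itemize}
\item[(a)] \emph{Yau's $C^0$ estimate} \cite{Yau}, \cite[Chapter 3]{Sz}. If
$\omega_\varphi>0$ and $|\log(\omega_\varphi^n/\omega^n)|\le K$, the
oscillation of $\varphi$ is at most $C(M,\omega,K)$.
\item[(b)] \emph{The Aubin-Yau inequality} \cite[Chapter 3]{Sz}. There is
$B=B(M,\omega)\ge0$ such that, for every K\"ahler form $\omega'$,
$$\Delta_{\omega'}\log\tr_\omega\omega'\ge
-\frac{\tr_\omega\Ric(\omega')}{\tr_\omega\omega'}-B\tr_{\omega'}\omega .$$
\item[(c)] \emph{The Evans-Krylov estimate} \cite{Kr,WaL}. Let $v$ be a smooth
solution of $\dot v=\inf_\lambda(\sum a_\lambda^{pq}\partial_p\partial_qv
+c_\lambda)$ on a cylinder in $\mathbb R^d\times\mathbb R$. Assume that the
matrices $a_\lambda(x)$ are uniformly elliptic and that $a_\lambda(x)$,
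$c_\lambda(x)$ are uniformly bounded in $C^2$. Then, for some $\alpha>0$, the
parabolic $C^{2,\alpha}$ norm of $v$ away from the parabolic boundary is
bounded in terms of these data and $\sup|v|$.
\end{itemize}

\subsection{The long time existence}

Set $F=\Omega/\omega_t^n$ and $\Box=\partial_t-F\Delta_{\omega_t}$. The
operator $\Box$ is the linearization of (\ref{MA}). It is parabolic, so there
is a unique solution on a maximal interval $[0,T_{max})$. The constants below
do not depend on $t$.

Differentiating $\dot\phi=1-F$ in time gives $\Box F=0$. Hence
$C^{-1}\le F\le C$ and $|\dot\phi|\le C$. By (a), the function
$v=\phi-\frac1V\int_M\phi\,\omega^n$ is bounded. (On a finite time interval
this already follows from $|\dot\phi|\le C$, so Theorem \ref{main} does not
depend on (a).)

Let $\tau=\tr_\omega\omega_t$ and $\tau'=\tr_{\omega_t}\omega$, so that
$1/\tau\le\tau'$. We have
$$\dot\tau=-\Delta_\omega F\le-F\Delta_\omega\log F,\qquad
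\tr_\omega\Ric(\omega_t)\le\Delta_\omega\log F+C .$$
When these are combined with (b), the terms $\Delta_\omega\log F$ cancel:
$$\Box\log\tau\le F(C/\tau+B\tau')\le B'F\tau' .$$
Since $\Box v=\dot v-nF+F\tau'$ and $\dot v$ is bounded,
$$\Box\big(\log\tau-(B'+1)v\big)\le C-F\tau' .$$
Let $T<T_{max}$. If $\log\tau-(B'+1)v$ attains its maximum over $M\times[0,T]$
at a positive time, then $\tau'\le C$ at that point, and so
$\tau\le n(\tau')^{n-1}\omega_t^n/\omega^n\le C$ there. As $v$ is bounded,
$\tau\le C$ everywhere. With the bounds on $F$, this gives
$$C^{-1}\omega\le\omega_t\le C\omega .$$

We now reduce to (c), in the spirit of \cite{WaY}. In a chart, (\ref{MA}) reads
$\dot\phi=1+q\,\Phi(g_{i\bar j}+\phi_{i\bar j})$, where $q>0$ is smooth and
$\Phi(X)=-1/\det X$. The matrix $g_{i\bar j}+\phi_{i\bar j}$ stays in a compact
set $\mathcal K$ of positive hermitian matrices. The function
$\Phi=-e^{-\log\det}$ is concave, so
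$$\Phi(X)=\min_{Y\in\mathcal K}
\Big(\Phi(Y)+\frac{\tr\big(Y^{-1}(X-Y)\big)}{\det Y}\Big)
\qquad\text{for }X\in\mathcal K .$$
Thus (c) applies on cylinders of a fixed size, on each of which $\phi$ is
uniformly bounded after subtracting a constant. The Schauder estimates then
bound all derivatives of $\phi$ of positive order on $M\times[0,T_{max})$.
Hence $T_{max}=\infty$.

\subsection{The convergence}

The function $F-1$ has mean zero for $\omega_t^n$. Let
$E(t)=\int_M(F-1)^2\omega_t^n=\int_MF\,\Omega-V$. The metrics $\omega_t$
satisfy a uniform Poincar\'e inequality, so $\Box F=0$ gives
$$\dot E=\int_MF^2\,\Delta_{\omega_t}F\;\omega_t^n
=-2\int_MF\,|\partial F|_{\omega_t}^2\,\omega_t^n\le-cE$$
for some $c>0$. Thus $\dot\phi=1-F$ decays exponentially in $L^2$. By
interpolation with the derivative bounds, it decays exponentially in every norm
$C^r(M\times[t,t+1])$. Integrating in time, $\phi_t$ converges smoothly, and
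$F=1$ in the limit. This proves Theorem \ref{flow}. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Approximation to all orders in $C^0$}

\begin{proposition}\label{approx}
Given $T>0$ and $m\ge1$, there are smooth functions $w_k$ on $M\times[0,T]$
such that
$$\|u_k-w_k\|_{C^0}=O(k^{-m-1})\qquad\text{and}\qquad
\|w_k-\phi\|_{C^r}=O(k^{-1})\ \text{ for every }r .$$
\end{proposition}

\begin{proof}
For smooth functions $\eta_1,\dots,\eta_m$ of $(x,t)$ and a small parameter
$\varepsilon$, put
$$\psi_\varepsilon=\phi+\sum_{j=1}^m\varepsilon^j\eta_j,\qquad
B_\varepsilon=\sum_{j=0}^m\varepsilon^jb_j(\psi_\varepsilon),\qquad
R_\varepsilon=\dot\psi_\varepsilon-1+\frac1{B_\varepsilon}.$$
These are smooth in $(\varepsilon,x,t)$, and $R_0=0$ by (\ref{MA}). The
linearization of $1/b_0$ at $\phi_t$ is $-F\Delta_{\omega_t}$. Hence, for
$1\le j\le m$, the coefficient of $\varepsilon^j$ in the Taylor expansion of
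$R_\varepsilon$ has the form $\Box\eta_j-\gamma_j$. Here $\gamma_j$ is a
polynomial in the derivatives of $\eta_1,\dots,\eta_{j-1}$, whose coefficients
are smooth functions of $x$ and of a finite jet of $\omega_t$. We solve
successively the linear parabolic equations
$$\Box\eta_j=\gamma_j,\qquad \eta_1(0)=\log(\Omega/\nu),\qquad
\eta_j(0)=0\quad(j\ge2).$$
Then $R_\varepsilon=O(\varepsilon^{m+1})$ uniformly on $M\times[0,T]$.

Take $\varepsilon=1/k$ and write $\psi=\psi_{1/k}$. Theorem \ref{TYZ} gives
$\rho_k(\psi)=B_{1/k}+O(k^{-m-1})$, hence $\E_k(\psi)=O(k^{-m-1})$. Since
$\psi(0)=\theta_k(0)$, Lemma \ref{max}, applied in both directions, yields
$\theta_k=\psi+O(k^{-m-1})$. By (\ref{mono}),
$$u_k=P_k(\theta_k)=P_k(\psi)+O(k^{-m-1})
=\psi+\frac1k\log B_{1/k}+O(k^{-m-1}).$$
We take $w_k=\psi+\frac1k\log B_{1/k}$.
\end{proof}

\subsection{Derivative estimates}

\begin{proposition}\label{smooth}
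Let $r\ge1$ and $m=2r(n+1)+2$. Let $I_k\subset[0,\infty)$ be intervals of
length at least $1$, and let $w_k$ be functions with
$$\|w_k\|_{C^{2r}(M\times I_k)}=O(1),\qquad
\|u_k-w_k\|_{C^0(M\times I_k)}=O(k^{-m}).$$
Then $\|u_k-w_k\|_{C^r(M\times I_k)}=O(1/k)$.
\end{proposition}

\begin{proof}
Put $\Lambda=kN=O(k^{n+1})$. Cover $M$ by finitely many compact sets, each
contained in a chart with a frame $e$, so that
$u_k=\frac1k\log|f|^2+\log|e|_h^2$. We use the following consequence of the
Leibniz rule and the Cauchy-Schwarz inequality, in which the constants do not
depend on $N$.
\begin{quote}
$(*)$ Suppose that, at some point, the derivatives of $f$ of each order
$i\le j$ in a given set of variables are $O(\Lambda^i|f|)$, where $j\ge1$. Then
the derivatives of order $j$ of $\mu$ and of $\log|f|^2$ in those variables are
$O(\Lambda^j)$ at that point.
\end{quote}

\emph{Time derivatives.} By (\ref{bal}), $\partial_t^jf=A_jf$, where the
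matrices $A_0=\Id$ and $A_{j+1}=\dot A_j+A_jA$ depend only on $t$. We claim
that
$$\|A_j\|=O(\Lambda^j),\qquad \|\partial_t^jA\|=O(\Lambda^{j+1}).$$
This holds for $j=0$. Assume it for all indices less than $j$. The matrix $A_j$
is a universal sum of products $\partial_t^{i_1}A\cdots\partial_t^{i_p}A$ with
$\sum(i_l+1)=j$, which gives the first bound. Then
$\partial_t^j\mu=O(\Lambda^j)$ by $(*)$, and
$\partial_t^jA=-\frac\Lambda{2V}\int_M\partial_t^j\mu\,\Omega$ gives the
second.

\emph{Space derivatives.} For $t\in I_k$, the function $\frac1k\log|f|^2$ is
within $O(1/k)$ of the uniformly Lipschitz function $w_k-\log|e|^2_h$. Hence
$|f|\le C|f(x)|$ on the polydisc of radius $1/k$ centred at $x$. Cauchy's
formula gives $|\partial_z^\alpha f(x)|\le Ck^{|\alpha|}|f(x)|$.

\emph{Interpolation.} We now have $\bar\partial f=0$ and
$\partial_t^j\partial_z^\alpha f=A_j\partial_z^\alpha f
=O(\Lambda^{j+|\alpha|}|f|)$. By $(*)$, the difference $g=u_k-w_k$ satisfies
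$\|g\|_{C^{2r}(M\times I_k)}=O(\Lambda^{2r})$. On $M\times J$, for any closed
interval $J\subset I_k$ of length $1/2$, the Landau-Kolmogorov interpolation
inequality gives
$$\|g\|_{C^r}^2\le C\,\|g\|_{C^0}\,\|g\|_{C^{2r}}
\le Ck^{-m+2r(n+1)}=Ck^{-2},$$
with $C$ independent of $J$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main}.} We may assume $T\ge1$ and $r\ge1$.
Take $w_k$ from Proposition \ref{approx} with $m=2r(n+1)+2$. In
$C^r(M\times[0,T])$ we have $w_k-\phi=O(1/k)$ by construction, and
$u_k-w_k=O(1/k)$ by Proposition \ref{smooth}. \qed

\section{Large times and other starting points}\label{compl}

Nothing in this section is needed for Theorems \ref{main} and \ref{flow}.

\subsection{Uniformity in time}

In the course of their proof, Cao and Keller also state that the convergence is
uniform in $t\in[0,\infty)$. They deduce the theorem of Donaldson and Keller
\cite{D2,Ke} on the limit of the $\Omega$-balanced metrics (see also
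\cite{Io}). We recover both statements. As in \cite{D1}, the point is that the
moment map decays exponentially. Here this follows from the Poincar\'e
inequality on $M$.

\begin{theorem}\label{uniform}
For every $r$, $\|u_k-\phi\|_{C^r(M\times[0,\infty))}\to0$ as $k\to\infty$. For
large $k$, $s(t)$ converges to an $\Omega$-balanced basis as $t\to\infty$, and
the balanced metrics $\omega_k(\infty)$ converge smoothly to
$\omega_{\phi_\infty}$.
\end{theorem}

\begin{proof}
\emph{Step 1: times up to $T_k+1$, where $T_k=(\log k)^2$.} By Theorem
\ref{flow}, $\Box$ is uniformly parabolic on $M\times[0,\infty)$. Its
coefficients, and those of the polynomials $\gamma_j$, are bounded with all
their derivatives. The maximum principle gives
$|\eta_j(t)|\le\sup_M|\eta_j(0)|+\int_0^t\sup_M|\gamma_j|$. With the Schauder
estimates on unit time intervals, this shows by induction on $j$ that each
derivative of $\eta_j$ grows at most polynomially in $t$.

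Thus on $M\times[0,T_k+1]$ we still have $\psi_\varepsilon-\phi\to0$ in every
$C^r$ norm, uniformly for $0\le\varepsilon\le1/k$. So Theorem \ref{TYZ} applies
with uniform constants, and the Taylor remainders in the proof of Proposition
\ref{approx} lose only a power of $\log k$. The same is therefore true of the
two estimates of that proposition. Proposition \ref{smooth} has a factor $k$ to
spare, so
\begin{equation}\label{logtime}
\|u_k-\phi\|_{C^r(M\times[0,T_k+1])}\to0\qquad\text{for every }r.
\end{equation}
Fix $K$ with $\omega_t\le(K-1)\omega$ for all $t$. Let $S_k\le\infty$ be the
supremum of the times $S$ such that $\omega_k(t)\le K\omega$ on $[0,S]$. By
(\ref{logtime}), $S_k\ge T_k+1$.

\emph{Step 2: decay of the moment map on $[0,S_k)$.} Apply Lemma \ref{max} to
$\theta_k(\cdot+t')$ and $\theta_k$, divide by $t'$ and let $t'\downarrow0$.
This gives $\dot\theta_k\le\max_M\dot\theta_k(0)$. By Theorem \ref{TYZ} at
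$t=0$, it follows that $1/\rho_k(\theta_k)\ge c>0$ for all times. Since $s$ is
orthonormal for $Hilb(\theta_k)$ and
$e^{-ku_k}=e^{-k\theta_k}/\rho_k(\theta_k)$, we obtain $\mu_\Omega\ge c\,\Id$.

Write $a=\mu^0_\Omega$, $H=\tr(a\mu)=-\dot u_k$ and $D=|(a-H)f|^2/|f|^2$. The
vector $(a-H)f$ is orthogonal to $f$. Differentiating $\mu$ along (\ref{bal})
gives $\tr(a\dot\mu)=-kD$, so
$$\frac d{dt}\tr a^2=-2k\,\frac NV\int_MD\,\Omega .$$
For a $(1,0)$-vector $\xi$ we have
$\partial_\xi H=f^*(a-H)(\partial_\xi f)^\perp/|f|^2$, where $\perp$ denotes
the component orthogonal to $f$. Moreover
$|(\partial_\xi f)^\perp|^2/|f|^2=\partial_\xi\bar\partial_\xi\log|f|^2$ is the
squared length of $\xi$ for $k\omega_k(t)$. Hence
$|\partial H|^2_\omega\le kKD$ for $t<S_k$. Let $\bar H$ be the mean of $H$ for
$\Omega$. Using $\tr a=0$, $\mu_\Omega\ge c\,\Id$ and the Poincar\'e
inequality, we get
\begin{align*}
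c\tr a^2\le\tr\big((a-\bar H)^2\mu_\Omega\big)
&=\frac NV\int_M\big(D+(H-\bar H)^2\big)\Omega\\
&\le(1+Ck)\frac NV\int_MD\,\Omega .
\end{align*}
So $\frac d{dt}\tr a^2\le-2\delta\tr a^2$, with $\delta>0$ independent of $k$.
As $\tr a^2\le N^2$ at $t=0$,
\begin{equation}\label{decay}
|\dot u_k|\le\|a\|\le Ne^{-\delta t}\qquad\text{for }t<S_k .
\end{equation}

\emph{Step 3: conclusion.} Let $I_k=[T_k,S_k)$ and let $w_k=u_k(T_k)$, constant
in time. By (\ref{logtime}), $w_k$ is bounded in every $C^r$ norm. By
(\ref{decay}), $|u_k-w_k|\le\delta^{-1}Ne^{-\delta T_k}=O(k^{-m})$ on
$M\times I_k$ for every $m$. Proposition \ref{smooth} gives
$\|u_k-w_k\|_{C^r(M\times I_k)}\to0$. With (\ref{logtime}) and Theorem
\ref{flow}, this yields $\|u_k-\phi\|_{C^r(M\times[0,S_k))}\to0$.

In particular $\omega_k(t)\le(K-\frac12)\omega$ on $[0,S_k)$ for large $k$,
which forces $S_k=\infty$. By (\ref{decay}), $\|A\|$ is then integrable on
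$[0,\infty)$, so $s(t)$ converges to a basis, at which $a=0$. The last
assertion follows by letting $t\to\infty$ in the first.
\end{proof}

\subsection{The role of the starting point}

The choice of Bergman initial data, made here and in \cite[Section 4.1]{CK},
cannot be weakened to the sole condition that $\omega_k(0)\to\omega$ smoothly.

Indeed, let $\pi:M\to M'$ be a double cover of elliptic curves. Pull back
$L,h,\Omega$ from data on $M'$, chosen so that $\Omega\ne\omega$. Then $N=2N'$
and $V=2V'$. Equation (\ref{bal}) makes sense for any $N$-tuple of sections
without a common zero, and at a tuple $(\pi^*s',0)$ we have
$\mu_\Omega=\mathrm{diag}(2\mu_{\Omega'},0)$. So if $s'(t)$ is the balancing
flow on $M'$, then $e^{-kt/2}(\pi^*s'(2t),0)$ solves (\ref{bal}) on $M$. By
Theorem \ref{main} on $M'$, the induced metrics converge to $\omega_{2t}$.

For each $k$, perturb the initial tuple to a basis, so slightly that the
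induced metrics change by less than $1/k$ in $C^k$ for $t\in[0,1]$. The
resulting balancing flows satisfy $\omega_k(0)\to\omega$ and
$\omega_k(t)\to\omega_{2t}$. But $\omega_{2t}\neq\omega_t$ for small $t>0$,
because $\Omega/\omega$ is not constant.

\begin{thebibliography}{WaL}

\bibitem[Be]{Be} R. J. Berman, \emph{Relative K\"ahler-Ricci flows and their
quantization}, Anal. PDE 6 (2013), 131--180.

\bibitem[Cao]{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to
K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81
(1985), 359--372.

\bibitem[CK]{CK} H.-D. Cao and J. Keller, \emph{About the Calabi problem: a
finite-dimensional approach}, J. Eur. Math. Soc. 15 (2013), 1033--1065;
arXiv:1102.1097.

\bibitem[Ca]{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian},
in Analysis and geometry in several complex variables (Katata, 1997),
Birkh\"auser, 1999, 1--23.

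\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion
of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem[D1]{D1} S. K. Donaldson, \emph{Scalar curvature and projective
embeddings, I}, J. Differential Geom. 59 (2001), 479--522.

\bibitem[D2]{D2} S. K. Donaldson, \emph{Some numerical results in complex
differential geometry}, Pure Appl. Math. Q. 5 (2009), 571--618.

\bibitem[FLM]{FLM} H. Fang, M. Lai and X.-N. Ma, \emph{On a class of fully
nonlinear flows in K\"ahler geometry}, J. Reine Angew. Math. 653 (2011),
189--220.

\bibitem[Fi]{Fi} J. Fine, \emph{Calabi flow and projective embeddings},
J. Differential Geom. 84 (2010), 489--523.

\bibitem[Hi]{Hi} T. Hisamoto, \emph{Quantization of the K\"ahler-Ricci flow and
optimal destabilizer for a Fano manifold}, arXiv:2401.01153.

\bibitem[Io]{Io} L. Ioos, \emph{Anticanonically balanced metrics on Fano
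manifolds}, arXiv:2006.05989.

\bibitem[Ke]{Ke} J. Keller, \emph{Ricci iterations on K\"ahler classes},
J. Inst. Math. Jussieu 8 (2009), 743--768.

\bibitem[Kr]{Kr} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations
of the second order}, Reidel, 1987.

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities
and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem[St]{St} G. Strang, \emph{Accurate partial difference methods II.
Non-linear problems}, Numer. Math. 6 (1964), 37--46.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler
metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\bibitem[Ta]{Ta} R. Takahashi, \emph{Bergman iteration and
$C^\infty$-convergence towards K\"ahler-Ricci flow}, arXiv:1606.03019.

\bibitem[WaL]{WaL} L. Wang, \emph{On the regularity theory of fully nonlinear
parabolic equations: II}, Comm. Pure Appl. Math. 45 (1992), 141--178.

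\bibitem[WaY]{WaY} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the
complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

\bibitem[Yau]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl.
Math. 31 (1978), 339--411.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no. 6, 317--331.

\end{thebibliography}
\end{document}
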